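\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bbR{{\mathbb R}}

\begin{document}


\title[Oberlin's uniform restriction theorem]
{A short proof of Oberlin's uniform Fourier restriction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of Oberlin's weak-type restriction estimate for
affine surface area measure. The main step uses little more than the linear
dependence of $d$ vectors in $\bbR^{d-1}$. A short supplement gives the
strong-type estimate.
\end{abstract}

\maketitle

By the theorem of Stein and Tomas, the Fourier transform maps $L^p(\bbR^d)$ into
$L^q(S^{d-1})$ when $1\le p\le 2(d+1)/(d+3)$ and $q=(d-1)p'/(d+1)$. Any compact
piece of a smooth hypersurface will serve in place of the sphere, provided that
its Gaussian curvature has no zeros. Where the curvature vanishes, surface
measure must be damped if these exponents are to survive (see \cite{IL} and
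\cite{CZ}). The affine invariant damping is the following. Let $\phi$ be a real
$C^2$ function on an open set $\Omega\subset\bbR^{d-1}$, with Hessian $H_\phi$,
and put
\begin{equation*}
\gamma(x)=\big(x,\phi(x)\big),\qquad
\omega(x)=|\det H_\phi(x)|^{\frac1{d+1}},\qquad
d\lambda=\omega(x)\,dx .
\end{equation*}
The purpose of this note is to simplify the proof of the following result of
Oberlin \cite{O3}, which we state with an explicit constant.

\medskip
\noindent{\bf Theorem.} {\sl Let $d\ge3$ and $q=4(d-1)/(d+1)$. Assume that
$\nabla\phi$ has generic multiplicity at most $l$ and that the map
$\Psi:\Omega^d\to(\bbR^d)^{d-1}$,
\begin{equation*}
\Psi(x,y_1,\dots,y_{d-1})
=\big(\gamma(x)-\gamma(y_1),\dots,\gamma(x)-\gamma(y_{d-1})\big),
\end{equation*}
has generic multiplicity at most $m$. Then, for $f\in L^{4/3}(\bbR^d)$,
\begin{equation}\label{weak}
\|\hat f\circ\gamma\|_{L^{q,\infty}(\lambda)}
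\le 3\,(lm)^{\frac1{4d-4}}\,\|f\|_{4/3}.
\end{equation}}

\noindent(Generic multiplicity at most $k$ means that almost every point of the
target space has at most $k$ preimages. We use the kernel
$e^{-2\pi i\xi\cdot z}$ for the Fourier transform and the quasinorm
$\sup_{s>0}s\,\lambda(\{|u|>s\})^{1/q}$ on $L^{q,\infty}(\lambda)$. As usual,
$\hat f\circ\gamma$ is defined by density from $L^1\cap L^{4/3}$.)

\medskip
\noindent{\bf Comments:}

\noindent(a) The difficulty of the theorem lies in inequality \eqref{geometric}
below, which \cite{O3} imports from \cite{O1}. (We cite \cite{O1} as it is quoted
there.) That inequality, the use of $\Psi$, the ordering of points by the size of
$\omega$, and the passage to $L^4$ through a convolution are all Oberlin's; see
also \cite{O2} for $d=3$. What we contribute is a direct proof of
\eqref{geometric}, consisting of \eqref{convex} and \eqref{det}. We also replace
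the Lorentz space interpolation of \cite{O3} by a single integral. No earlier
estimate for convolutions or determinants is used.

\noindent(b) Inequality \eqref{det} bounds the integral of a determinant from
below. The prototype of such bounds is Busemann's random simplex inequality
\cite{B}, proved by Steiner symmetrization. Gressman \cite[Theorem 3]{G1} obtains
them for general measures from hypotheses like \eqref{convex}, by induction on the
dimension and a bootstrapping argument, and applies them to averaging operators in
\cite{G2}. Here it is enough to add one more point and use symmetry. The
ingredients of this step are classical: the linear algebra is that behind
Auerbach bases, and the symmetry is used as in Sylvester's four-point problem.

\noindent(c) The condition $d\ge3$ is tacit in \cite{O3}, where $L^2$ is placed
between $L^1$ and $L^{d,\infty}$, and it cannot be dropped. For $\phi(x)=x^2$ on
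$(-1,1)$ we have $l=m=1$. An estimate of the form \eqref{weak} would, by duality,
put the Fourier transform of a smooth bump measure on the parabola in
$L^4(\bbR^2)$. By stationary phase, that transform is comparable to $|\xi|^{-1/2}$
for all large $\xi$ in an open cone, so it is not in $L^4$.

\noindent(d) The hypotheses of the theorem in fact imply the strong-type estimate
\begin{equation}\label{strong}
\|\hat f\circ\gamma\|_{L^{q}(\lambda)}\le C(d,l,m)\,\|f\|_{4/3}.
\end{equation}
We prove this at the end of the note; it plays no part in the proof of
\eqref{weak}. For $d=3$ it is the Stein-Tomas endpoint $L^{4/3}\to L^2$. For
polynomial $\phi$, the theorems of Sard and B\'ezout bound $l$ and $m$ in terms of
$d$ and the degree. The endpoint estimate in $\bbR^3$ was proved for homogeneous
polynomials in \cite{CKZ}, where a constant depending only on the degree is asked
for, and for compact smooth surfaces with an $\varepsilon$-loss in \cite{L}. We
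have not seen \eqref{strong} in the literature.

\begin{proof}[Proof of the theorem]
Removing the $\lambda$-null set $\{\omega=0\}$ leaves $\Omega$ open and does not
increase $l$ or $m$, so we may assume that $\omega>0$. All sets below are Borel.
The area formula \cite[3.2.3]{F} shows that if $\Phi$ is a $C^1$ map from an open
subset of $\bbR^n$ into $\bbR^n$ with generic multiplicity at most $k$, then
\begin{equation}\label{area}
\int_{\Phi^{-1}(S)}|\det\Phi'|\le k\,|S|\qquad(S\subset\bbR^n).
\end{equation}
For $\Phi=\nabla\phi$ the integrand is $\omega^{d+1}$. For $\Phi=\Psi$ it is
\begin{equation*}
J=\big|\det\big(\nabla\phi(y_1)-\nabla\phi(x),\dots,
\nabla\phi(y_{d-1})-\nabla\phi(x)\big)\big|,
\end{equation*}
since in the variables $x$ and $z_j=x-y_j$ the components of $\Psi$ are $z_j$ and
$\phi(x)-\phi(x-z_j)$.

Given $E\subset\bbR^d$ and $x\in\Omega$, let
\begin{equation*}
F_x=\{y\in\Omega:\ \omega(y)\ge\omega(x),\ \gamma(x)-\gamma(y)\in E\}.
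\end{equation*}
We first show that
\begin{equation}\label{geometric}
\int_\Omega\lambda(F_x)^d\,d\lambda(x)\le 2^{d-1}d^2\,lm\,|E|^{d-1}.
\end{equation}
Fix $x$ and write $w(y)=\big(\nabla\phi(y)-\nabla\phi(x)\big)/\omega(y)$. Let
$P\subset\bbR^{d-1}$ be a compact convex set containing $0$, and let
$G_P=\{y\in F_x:w(y)\in P\}$. If $y\in G_P$ and $\omega(y)\le t$, then
$t\ge\omega(x)$ and $\nabla\phi(y)\in\nabla\phi(x)+tP$. The identity
$\omega=d\int_\omega^\infty(\omega/t)^{d+1}\,dt$ and \eqref{area} therefore give
\begin{equation}\label{convex}
\begin{split}
\lambda(G_P)
&=d\int_{\omega(x)}^\infty\int_{G_P\cap\{\omega\le t\}}\omega(y)^{d+1}\,dy\,
\frac{dt}{t^{d+1}}\\
&\le d\int_{\omega(x)}^\infty l\,t^{d-1}|P|\,\frac{dt}{t^{d+1}}
=\frac{d\,l\,|P|}{\omega(x)}.
\end{split}
\end{equation}

Now take any $d$ points $y_1,\dots,y_d\in F_x$. The vectors
$w(y_1),\dots,w(y_d)\in\bbR^{d-1}$ satisfy a nontrivial linear relation. Dividing
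by a coefficient of largest modulus, we see that {\sl one of these vectors is a
combination of the others with coefficients in $[-1,1]$}. Thus $F_x^{\,d}$ is
covered by $d$ sets, which by symmetry have the same $\lambda^d$-measure. The last
of them is defined by
\begin{equation*}
w(y_d)\in P=\Big\{\sum_{j=1}^{d-1}c_j\,w(y_j):|c_j|\le1\Big\},
\qquad\text{and}\qquad
|P|=\frac{2^{d-1}J}{\omega(y_1)\cdots\omega(y_{d-1})}.
\end{equation*}
Integrate first in $y_d$, using \eqref{convex}. The weights $\omega(y_j)$ cancel,
and we obtain
\begin{equation}\label{det}
\begin{split}
\lambda(F_x)^d
&\le d\int_{F_x^{\,d-1}}\lambda(G_P)\,d\lambda(y_1)\cdots d\lambda(y_{d-1})\\
&\le\frac{2^{d-1}d^2\,l}{\omega(x)}\int_{F_x^{\,d-1}}J\,dy_1\cdots dy_{d-1}.
\end{split}
\end{equation}
Multiply by $\omega(x)$ and integrate in $x$. On the right the domain of
integration lies in $\Psi^{-1}(E^{d-1})$, so \eqref{area} yields
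\eqref{geometric}.

Next let $A\subset\Omega$ have measure $a=\lambda(A)\in(0,\infty)$, and define a
measure of mass $a^2$ on $\bbR^d$ by
\begin{equation*}
\nu_A(E)=(\lambda\times\lambda)
\big(\{(x,y)\in A^2:\gamma(x)-\gamma(y)\in E\}\big).
\end{equation*}
The pairs with $\omega(y)\ge\omega(x)$ contribute at most
$\int_A\lambda(F_x)\,d\lambda(x)$, which we estimate by H\"older's inequality and
\eqref{geometric}. The other pairs obey the same estimate, with $-E$ in place of
$E$. Since $2^{2d-1}d^2\le20^{d-1}$ for $d\ge3$, it follows that
\begin{equation}\label{nu}
\nu_A(E)^d\le\big(Ma\,|E|\big)^{d-1},\qquad M=20\,(lm)^{\frac1{d-1}}.
\end{equation}
In particular $\nu_A$ has a density $h_A$. The set $E_t=\{h_A>t\}$ satisfies
$|E_t|\le\nu_A(E_t)/t$, so \eqref{nu} gives
\begin{equation}\label{level}
\nu_A(E_t)\le\min\big\{a^2,(Ma/t)^{d-1}\big\}.
\end{equation}
The two bounds agree at $\tau=Ma^{(d-3)/(d-1)}$. As $4/q'=(3d-5)/(d-1)$, we get
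\begin{equation*}
\int h_A^2=\int_0^\infty\nu_A(E_t)\,dt
\le\frac{d-1}{d-2}\,a^2\tau\le 2M\,a^{4/q'}.
\end{equation*}

Write $Tg(\xi)=\int_\Omega e^{-2\pi i\xi\cdot\gamma(x)}g(x)\,d\lambda(x)$. If
$|g|\le\chi_A$, then $|Tg|^2$ is the Fourier transform of a measure dominated by
$\nu_A$, hence of a function dominated by $h_A$. By Plancherel's theorem,
$\|Tg\|_4^4\le 2Ma^{4/q'}$. Finally, given $f\in L^1\cap L^{4/3}$ and $s>0$, let
$A$ be any subset of $\{|\hat f\circ\gamma|>s\}$ of finite positive measure, and
take $g=\chi_A\,|\hat f\circ\gamma|/(\hat f\circ\gamma)$. Then
\begin{equation*}
s\,a\le\int_\Omega(\hat f\circ\gamma)\,g\,d\lambda=\int_{\bbR^d}f\;Tg
\le(2M)^{1/4}\,a^{1/q'}\,\|f\|_{4/3}.
\end{equation*}
Since $\lambda$ is $\sigma$-finite and $40^{1/4}<3$, this proves \eqref{weak}.
\end{proof}

\begin{proof}[Proof of \eqref{strong}]
We repeat the last step with two sets and then sum, in the manner of Christ's
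multilinear trick \cite{C}. Here $C$ denotes constants depending only on $d$, $l$
and $m$. Let $A$ be as above and let $B\subset\Omega$ have finite measure $b$. By
\eqref{level},
\begin{equation*}
|E_t|\le a^2t^{-1}\min\big\{1,(\tau/t)^{d-1}\big\}.
\end{equation*}
Applying \eqref{nu} to $B$, and using $d\ge3$ for convergence at infinity, we find
\begin{equation*}
\int h_Ah_B=\int_0^\infty\nu_B(E_t)\,dt
\le C\,b^{\frac{d-1}d}\int_0^\infty|E_t|^{\frac{d-1}d}\,dt
\le C\,b^{\frac{d-1}d}\,(a^2)^{\frac{d-1}d}\,\tau^{\frac1d}.
\end{equation*}
Put $r=q'$, so that $1<r\le2$. After substituting for $\tau$, the exponents of $a$
and $b$ add up to $4/r$, both are positive, and that of $a$ is the larger. So there
is $\delta=\delta(d)\in(0,1)$ such that, by Plancherel's theorem,
\begin{equation}\label{bilinear}
\|Tg\cdot T\tilde g\|_2\le\Big(\int h_Ah_B\Big)^{1/2}
\le C\,a^{(1+\delta)/r}\,b^{(1-\delta)/r}
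\end{equation}
whenever $|g|\le\chi_A$ and $|\tilde g|\le\chi_B$.

Now let $g$ be any $\lambda$-integrable simple function. For $j\in\mathbb Z$ set
\begin{equation*}
A_j=\{2^{j-1}<|g|\le2^j\},\qquad g_j=g\chi_{A_j},\qquad
u_j=2^j\lambda(A_j)^{1/r}.
\end{equation*}
If $j\le k$, then \eqref{bilinear} with $A=A_k$ and $B=A_j$ gives
\begin{equation*}
\|Tg_k\cdot Tg_j\|_2\le C\,2^{-\delta(k-j)}u_k^{1+\delta}u_j^{1-\delta}
\le C\,2^{-\delta(k-j)}(u_j^2+u_k^2).
\end{equation*}
Consequently
\begin{equation*}
\|Tg\|_4^2\le2\sum_{j\le k}\|Tg_k\cdot Tg_j\|_2\le C\sum_ju_j^2
\le C\Big(\sum_ju_j^r\Big)^{2/r}\le C\,\|g\|_{L^r(\lambda)}^2,
\end{equation*}
and \eqref{strong} follows by duality.
\end{proof}

\end{document}
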